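\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\End}{End}
\newcommand{\SP}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Nq}{\nabla^{\mathrm q}}
\newcommand{\G}{\mathcal G}
\newcommand{\Hor}{\mathcal H}
\newcommand{\SN}{\mathcal S(N)}
\newcommand{\UN}{\mathcal U(N)}
\newcommand{\etc}{\quad\text{etc.}}

\begin{document}

\title[Structure equations and superconformal HKT manifolds]{Structure
equations for HKT manifolds with superconformal symmetry}
\author{Claude}
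\date{Autonomous unpublished manuscript}

\begin{abstract}
  Poon \& Swann showed that HKT manifolds with $D(2,1;\alpha)$-symmetry,
  $\alpha\ne0,-1$, arise from QKT spaces of instanton type whose dimension
  is four less. We give a short proof of both directions of this
  correspondence, in all dimensions and signatures. It rests on two
  structure equations on the bundle of quaternion bases. These identify the
  instanton condition and also show that the Swann bundle is hypercomplex.
  One formula then gives the HKT metrics for every $\alpha\ne0$.
\end{abstract}

\maketitle

\section{Introduction}

Supersymmetric sigma models with a Wess--Zumino term lead to two
quaternionic geometries whose natural connections have skew torsion:
hyperK\"ahler with torsion, or HKT~\cite{HP}, and quaternionic K\"ahler
with torsion, or QKT~\cite{HOP}. Michelson \& Strominger~\cite{MS} found
that superconformal $D(2,1;\alpha)$-symmetry in quantum mechanics equips an
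HKT target with a distinguished vector field, a special homothety.

Poon \& Swann~\cite{PS} determined the structure of these targets,
extending Swann's correspondence~\cite{Sw} for the torsion-free case. For
$\alpha\ne0,-1$, the homothety produces a quotient~$N$ which is a QKT
orbifold of instanton type \cite[Theorems 4.3 and~5.7]{PS}. Conversely, a
QKT manifold of instanton type with non-degenerate curvature metric has a
bundle~$\UN$ which is HKT with $D(2,1;\alpha)$-symmetry for every
$\alpha\ne0$, and this construction undoes the first \cite[Theorem~6.1 and
Remark~6.3]{PS}. We reprove these statements as Theorems
\ref{thm:quotient}, \ref{thm:instanton}, \ref{thm:UN}
and~\ref{thm:inverse}.

The original argument draws on the potential theorem of~\cite{PS0}, a
thirteen-term formula for a torsion-free connection, Alekseevsky \&
Marchiafava's decomposition of quaternionic curvature~\cite{AM}, the
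twisted hypercomplex bundles of~\cite{PPS}, and a study of changes of
potential. Later work retains the main ingredients. Ivanov \&
Minchev~\cite{IM} take the instanton criterion from~\cite{PS}. Cort\'es \&
Hasegawa~\cite[\S3]{CH}, whose account of the hypercomplex part is the
closest to ours, compute the Nijenhuis tensors of the bundle using~\cite{AM}
and the integrability of the twistor space.

None of these ingredients is needed here. In~\S\ref{sec:homothety} we
compute the exterior derivative of one one-form. This gives the curvature
of the quotient constructed in~\S\ref{sec:quotient}.
In~\S\ref{sec:instanton} we write down structure equations for complex
one-forms $\zeta,\theta^1,\dots,\theta^{2n}$ on the bundle of quaternion
bases, and obtain the instanton criterion by applying $d^2=0$ to their
product. In~\S\ref{sec:inverse} the same equations show by inspection that
$\UN$ is hypercomplex, and the metrics are written down for all~$\alpha$ at
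once. Beyond textbook material we quote only the existence of the Bismut
connection and, when $\dim N=4$, the form of the curvature of a Weyl
connection.

Several steps adapt known ideas. The identity $\nabla X=\frac12a\Id$ is
from~\cite{PS0}, the connection on the quotient is that of~\cite{PS}, and
Lemma~\ref{lem:potential} is due to Grantcharov \& Poon~\cite{GP}.
Lemma~\ref{lem:Nq} follows Soldatenkov's construction~\cite{So} of the
Obata connection~\cite{Ob}. The first half of the proof of
Proposition~\ref{prop:instanton} is the classical twistor argument
\cite{AHS,Sa2}. Its second half is modelled on Salamon's description of the
canonical bundle of a twistor space~\cite{Sa1}. The resulting
identity~\eqref{eq:trace} is derived from~\cite{AM} in~\cite{CH}.

\section{Homotheties and Potentials}
\label{sec:homothety}

Metrics may have any signature, and ``etc.'' stands for cyclic permutation
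of $I,J,K$, where $IJ=K=-JI$. An almost complex structure~$A$ acts on forms
by $A\phi=\phi(A^{-1}\cdot,\dots,A^{-1}\cdot)$. We put $d_A=AdA^{-1}$ and
$F_A=g(A\cdot,\cdot)$. Types refer to~$I$ unless we say otherwise; note
that $J$ interchanges $T^{1,0}$ and~$T^{0,1}$.

The torsion~$T$ of a connection is \emph{skew} if
$c=g(\cdot,T(\cdot,\cdot))$ is a three-form. A metric connection with skew
torsion is the Levi-Civita connection plus~$\frac12T$. The equation
\begin{equation}
  \label{eq:type}
  T(AY,AZ)-AT(AY,Z)-AT(Y,AZ)-T(Y,Z)=0
\end{equation}
says that $T(Y,Z)$ has type $(1,0)_A$ whenever $Y$ and~$Z$ do. It therefore
holds for any connection preserving an integrable~$A$. For skew torsion it
means that $c$ has type $(2,1)_A+(1,2)_A$.

A hypercomplex manifold $(M,I,J,K)$ with a hyper-Hermitian metric~$g$ is
\emph{HKT} if some connection~$\nabla$ with skew torsion preserves $g$,
$I$, $J$ and~$K$. The following observation shows that $\nabla$ is unique.

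\begin{lemma}
  \label{lem:rigid}
  If a tensor $\xi_YZ$ is symmetric or skew in $Y,Z$, and each $\xi_Y$
  commutes with $I$ and~$J$, then $\xi=0$.
\end{lemma}

\begin{proof}
  We may extract $I$ and $J$ from either argument, so $\xi_{IY}JZ$ equals
  both $IJ\xi_YZ$ and $JI\xi_YZ$.
\end{proof}

A vector field~$X$ on an HKT manifold is a \emph{special homothety of type
$(a,b)$} if
\begin{equation*}
  L_Xg=ag,\qquad L_{IX}g=0,\quad L_{IX}I=0,\quad L_{IX}J=bK,\etc
\end{equation*}
This is what is meant by $D(2,1;\alpha)$-symmetry, with $\alpha=a/b-1$. We
shall always have $b\ne0$, and we rescale~$X$ so that
\begin{equation*}
  b=1,\qquad a=\alpha+1.
\end{equation*}
Write $\rho=g(X,X)$.

\begin{proposition}
  \label{prop:X}
  Suppose $a\ne0$. Then $d\rho=aX^\flat$, the flow of~$X$ preserves
  $I,J,K$, and $[X,IX]=0$, $[IX,JX]=KX$, etc. Moreover
  \begin{equation}
    \label{eq:dIX}
    d(IX)^\flat=\tfrac12\alpha F_I+\varepsilon_I,\etc,
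  \end{equation}
  where the two-form $\varepsilon_I$ is invariant under $I$, $J$ and~$K$.
\end{proposition}

\begin{proof}
  For a vector field~$V$, the operator $P_V=\nabla_V-L_V$ is the
  endomorphism $\nabla V+T(V,\cdot)$. Since $g,I,J,K$ are parallel and
  $T(V,\cdot)$ is skew-adjoint, $L_Vg$ is twice the symmetric part
  of~$\nabla V$, and $L_VI=[I,P_V]$, etc.

  Thus $\nabla X=\frac12a\Id+B$ with $B$ skew-adjoint. As $IX$ is Killing,
  $IB$ is skew-adjoint too, so $B$ anti-commutes with~$I$. Likewise it
  anti-commutes with $J$ and with $K=IJ$, which forces $B=0$. Hence
  $d\rho=aX^\flat$, and so $0=dX^\flat=c(X,\cdot,\cdot)$. Now
  $P_X=\frac12a\Id$, so $X$ preserves $I,J,K$. This gives $[X,IX]=0$ and
  $[IX,JX]=(L_{IX}J)X=KX$.

  Finally, $[I,P_{IX}]=0$ and $[J,P_{IX}]=K$, so
  \begin{equation*}
    E=P_{IX}+\tfrac12I=\tfrac12(a+1)I+T(IX,\cdot)
  \end{equation*}
  commutes with $I$ and~$J$. Equation~\eqref{eq:dIX} follows from
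  \begin{equation*}
    d(IX)^\flat=aF_I+c(IX,\cdot,\cdot)=\tfrac12(a-1)F_I+g(E\cdot,\cdot).
    \qedhere
  \end{equation*}
\end{proof}

To recognise HKT metrics we use the Bismut connection \cite{Bi,Ga}: if $I$
is integrable and $g$ is Hermitian, then the metric connection with skew
torsion $c=-d_IF_I$ preserves~$I$. This fact does not depend on the
signature.

\begin{lemma}[\cite{GP}]
  \label{lem:potential}
  Let $g$ be a hyper-Hermitian metric on a hypercomplex manifold. If there
  are a function~$\mu$ and a constant $k\ne0$ with $kF_I=(1-J)dId\mu$,
  etc., then $g$ is HKT.
\end{lemma}

\begin{proof}
  By integrability, $d$ anti-commutes with $d_I$, $d_J$ and~$d_K$.
  Conjugating $dd_K+d_Kd=0$ by~$I$ gives $d_Id_J+d_Jd_I=0$, etc. The
  hypothesis reads $kF_I=(dd_I+d_Jd_K)\mu$, so $kd_IF_I=d_Id_Jd_K\mu$. This
  is cyclically symmetric, so the three Bismut connections coincide.
\end{proof}

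\section{Passing to the Quotient}
\label{sec:quotient}

Let $N$ have dimension $4n\geqslant4$, and let $\G\subset\End TN$ be
locally spanned by triples $I,J,K$ obeying the quaternion relations. Such
triples are \emph{quaternion bases}, and they form an $\SO(3)$-bundle
$\pi\colon\SN\to N$. A \emph{QKT structure} adds a metric~$g^N$, Hermitian
for the complex structures in~$\G$, and a connection~$\nabla^N$
preserving $g^N$ and~$\G$, whose torsion is skew and
satisfies~\eqref{eq:type} for each complex structure $A\in\G$.

Any connection~$D$ preserving~$\G$ pulls back to $\pi^*TN$. This bundle has
tautological endomorphisms $I,J,K$, and
\begin{equation*}
  DI=\eta_KJ-\eta_JK,\etc,
\end{equation*}
where $\eta_I,\eta_J,\eta_K$ are the connection forms on~$\SN$. They vanish
on the horizontal distribution and are dual to vertical fields
$X_I,X_J,X_K$. The flow of~$X_I$ fixes~$I$ and takes $J$ to
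$J\cos s+K\sin s$.

The connection $D'=D-\frac12(\eta_II+\eta_JJ+\eta_KK)$ makes $I,J,K$
parallel, so its curvature~$R'$ commutes with them. The curvature of~$D$ is
\begin{equation}
  \label{eq:R}
  R=R'-\tfrac12(\beta_II+\beta_JJ+\beta_KK),
\end{equation}
where
\begin{equation}
  \label{eq:deta}
  d\eta_I=-\eta_J\wedge\eta_K-\beta_I,\etc
\end{equation}
In particular $[R,I]=\beta_JK-\beta_KJ$, so these are the curvature forms
of~\cite{PS}. They depend only on the connection induced on~$\G$. By
\eqref{eq:R} they are the values at $A=I,J,K$ of
$\beta_A=\frac1{2n}\tr(AR)$, which is a two-form on~$N$ depending linearly
on $A\in\G$.

\begin{theorem}
  \label{thm:quotient}
  Let $M^{4n+4}$ be HKT, with a special homothety~$X$ of type $(a,b)$ where
  $a,b,0$ are distinct. Assume that $IX,JX,KX$ are complete. Then they
  generate an action of $\SP(1)$ with finite stabilisers on each level set
  $S=\rho^{-1}(x)$, $x\ne0$, and $N=S/\SP(1)$ is a QKT orbifold.
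\end{theorem}

The potential used in~\cite{PS} is a constant multiple of~$\rho$, so the
level sets are the same.

\begin{proof}
  By Proposition~\ref{prop:X}, $d\rho$ is non-zero along~$S$ and
  annihilates $IX,JX,KX$. These complete fields span a copy of
  $\mathfrak{sp}(1)$ and are pointwise independent on~$S$, which gives the
  action. A slice~$\Sigma$ at a point with stabiliser~$\Gamma$ is an
  orbifold chart for~$N$, and $\SP(1)\times\Sigma$ covers an invariant open
  set of~$S$ with group~$\Gamma$. All our constructions are canonical,
  hence $\Gamma$-invariant. So here and later we work on this cover and
  treat the action as free.

  The group acts on~$M$ by isometries which rotate $(I,J,K)$ by constant
  matrices, and all of $\SO(3)$ occurs. It preserves~$\nabla$, since
  $\nabla$ is unique. It also preserves the orthogonal complement~$\Hor$ of
  $X,IX,JX,KX$, which is a horizontal distribution for $S\to N$ and is
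  stable under $I,J,K$. Thus $g|_\Hor$ descends to a metric~$g^N$, the span
  of $I,J,K$ descends to a bundle~$\G$, and each $s\in S$ determines a
  quaternion basis $\Phi(s)\in\SN$. The map~$\Phi$ is onto and sends $IX$
  to~$X_I$, etc.

  The orthogonal projection of~$\nabla$ to~$\Hor$ is an invariant
  connection preserving $g,I,J,K$ on~$\Hor$. Applied to horizontal lifts,
  it defines a metric connection~$\nabla^N$ on~$N$. Its torsion form is
  $c|_\Hor$. This is skew and has type $(2,1)+(1,2)$ for~$I$ at every~$s$,
  hence for every complex structure in~$\G$. Along a horizontal curve,
  parallel sections of~$\Hor$ project to parallel fields on~$N$, so $\Phi$
  is a $\nabla^N$-parallel basis along that curve. Therefore $\nabla^N$
  preserves~$\G$.
\end{proof}

The last step shows that $\Phi$ takes $\Hor$ to the horizontal distribution
of~$\nabla^N$. Hence $\Phi^*\eta_I=(IX)^\flat/x$ on~$S$. Comparing
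\eqref{eq:deta} with~\eqref{eq:dIX}, we read off
\begin{equation}
  \label{eq:beta}
  \beta_I=-\frac1x\Bigl(\frac\alpha2F_I+\varepsilon_I\Bigr)
  \qquad\text{on }\Hor.
\end{equation}

\section{The Instanton Condition}
\label{sec:instanton}

In this section $N$ is any QKT manifold.

\begin{lemma}
  \label{lem:Nq}
  There is exactly one torsion-free connection~$\Nq$ that agrees with
  $\nabla^N$ on~$\G$.
\end{lemma}

\begin{proof}
  We seek $\Nq=\nabla^N+\xi$ with each $\xi_Y$ commuting with~$\G$.
  Uniqueness follows from Lemma~\ref{lem:rigid}, so we may work with a
  local quaternion basis. For $Y\in T^{0,1}$ and $Z\in T^{1,0}$ put
  \begin{equation*}
    \xi_YZ=-T(Y,Z)^{1,0},\qquad \xi_YJZ=J\xi_YZ,\qquad
    \xi_{\overline Y}=\overline{\xi_Y}.
  \end{equation*}
  This defines a real tensor with values commuting with $I$ and~$J$. The
  new torsion $T'(Y,Z)=T(Y,Z)+\xi_YZ-\xi_ZY$ vanishes on
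  $T^{0,1}\times T^{1,0}$. It satisfies \eqref{eq:type} for $I$ and~$J$,
  because each of its three terms does. For $Y,Z\in T^{1,0}$ the equation
  for~$J$ becomes $T'(JY,JZ)=T'(Y,Z)$. The equation for~$I$ puts the left
  side in~$T^{0,1}$ and the right side in~$T^{1,0}$. So $T'=0$.
\end{proof}

By uniqueness this is the connection~$\Nq$ of~\cite{PS}. From now on
$D=\Nq$, with curvature~$R$. The forms $\eta_I$ and~$\beta_I$ are the same
as for~$\nabla^N$, and the curvature of $\Lambda^{4n}T^*N$ is $-\tr R$.
When $n=1$, we orient~$N$ so that $\G$ corresponds to~$\Lambda^2_-$.

\begin{definition}[\cite{PS}]
  The QKT manifold $N$ is \emph{of instanton type} if $\tr R$ has type
  $(1,1)$ for every complex structure in~$\G$ and, in case $n=1$, the half
  $W_-$ of the Weyl tensor vanishes.
\end{definition}

We now derive the two structure equations. On~$\SN$, choose a local frame
of $(\pi^*TN)^{1,0}$. Let $\omega$ be the matrix of~$D'$ in this frame, and
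let $\theta^1,\dots,\theta^{2n}$ be the components of the $(1,0)$-part of
the $\pi^*TN$-valued one-form~$\pi_*$. Put
\begin{equation*}
  \zeta=\eta_J+i\eta_K,\qquad \gamma=\beta_J+i\beta_K.
\end{equation*}
As $D$ is torsion-free, $d^{D'}\pi_*=-\frac12\sum_{A=I,J,K}\eta_A\wedge
A\pi_*$. Take the $(1,0)$-part, using $(KV)^{1,0}=i(JV)^{1,0}$. Together
with~\eqref{eq:deta} this gives
\begin{align}
  \label{eq:dtheta}
  d\theta^r&\equiv-\sum_s\omega^r_s\wedge\theta^s
    -\tfrac i2\eta_I\wedge\theta^r \pmod\zeta,\\
  \label{eq:dzeta}
  d\zeta&=-i\eta_I\wedge\zeta-\gamma.
\end{align}

\begin{proposition}
  \label{prop:instanton}
  The manifold $N$ is of instanton type if and only if $\beta_A$ has type
  $(1,1)_A$ for every complex structure $A\in\G$. In this case
  $\gamma^{0,2}=0$.
\end{proposition}

\begin{proof}
  We first examine the condition that $\gamma^{0,2}=0$ for all quaternion
  bases. For $Y,Z,V\in T^{0,1}$, equation~\eqref{eq:R} gives
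  \begin{equation*}
    (R_{Y,Z}V)^{1,0}=-\tfrac12\gamma(Y,Z)JV.
  \end{equation*}
  If $n\geqslant2$, we may take $Y,Z,V$ independent, and the first Bianchi
  identity yields $\gamma^{0,2}=0$.

  If $n=1$, then $\G$ determines the conformal class of~$g^N$, so $\Nq$ is
  a Weyl connection. For such a connection, $g^N(R_{Y,Z}U,V)$ differs from
  the Weyl tensor $W(Y,Z,U,V)$ by terms that each contain the inner product
  of two of the four vectors~\cite{CP}. For a basis $Y,Z$ of the isotropic
  plane~$T^{0,1}$ we therefore have
  \begin{equation*}
    W(Y,Z,Y,Z)=-\tfrac12\gamma(Y,Z)\,g^N(JY,Z),\qquad g^N(JY,Z)\ne0.
  \end{equation*}
  As $I$ varies, $Y\wedge Z$ runs over all null directions of
  $\Lambda^2_-\otimes\mathbb C$. A trace-free quadratic form vanishing on
  the null cone is zero, so our condition is equivalent to $W_-=0$.

  Next, if each $\beta_A$ has type $(1,1)_A$, then polarising
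  $\beta_A(AY,Z)+\beta_A(Y,AZ)=0$ gives
  \begin{equation}
    \label{eq:polar}
    \beta_A(BY,Z)+\beta_A(Y,BZ)+\beta_B(AY,Z)+\beta_B(Y,AZ)=0
  \end{equation}
  for all $A,B\in\G\otimes\mathbb C$. Taking $A=I$ and $B=J+iK$, which
  annihilates~$T^{0,1}$, we find $\gamma^{0,2}=0$. Thus either condition in
  the Proposition implies $\gamma^{0,2}=0$, and also $W_-=0$ when $n=1$.

  So assume $\gamma^{0,2}=0$, that is,
  $\gamma\wedge\theta^1\wedge\dots\wedge\theta^{2n}=0$. By
  \eqref{eq:dtheta} and~\eqref{eq:dzeta}, the form
  $\Theta=\zeta\wedge\theta^1\wedge\dots\wedge\theta^{2n}$ satisfies
  \begin{equation*}
    d\Theta=-\lambda\wedge\Theta,\qquad \lambda=\tr\omega+i(n+1)\eta_I.
  \end{equation*}
  Hence $d\lambda\wedge\Theta=0$. Now $d\tr\omega$ is the trace of~$R'$
  on~$T^{1,0}$. Since $R'$ commutes with~$J$, this equals its trace
  on~$T^{0,1}$, and so equals $\frac12\tr R'=\frac12\tr R$. Also
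  $d\eta_I\equiv-\beta_I$ modulo~$\zeta$. Therefore
  \begin{equation}
    \label{eq:trace}
    (\tr R)^{0,2}=2i(n+1)\,\beta_I^{0,2}.
  \end{equation}
  Both $\tr R$ and $\beta_I$ are real, so one has type $(1,1)$ exactly when
  the other does.
\end{proof}

The right side of~\eqref{eq:beta} has type $(1,1)$ at every point of~$S$.
This proves the following, including self-duality in dimension four.

\begin{theorem}
  \label{thm:instanton}
  The quotient in Theorem~\ref{thm:quotient} is of instanton type. \qed
\end{theorem}

\section{Rebuilding the HKT Manifold}
\label{sec:inverse}

Let $N$ be of instanton type. Its \emph{curvature metric}~$\sigma$ is
defined by
\begin{equation}
  \label{eq:sigma}
  (1-J)\beta_I=2\sigma(I\cdot,\cdot).
\end{equation}
The left side is fixed by~$I$ and negated by~$J$, so $\sigma$ is symmetric
and invariant under $I,J,K$. It does not depend on the basis. Indeed,
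\begin{equation*}
  2\sigma(Y,Y)=\beta_I(Y,IY)+\beta_I(JY,KY)
\end{equation*}
is unchanged by rotating $J,K$ in their plane. It is unchanged by cyclic
permutation of $I,J,K$, by~\eqref{eq:polar} with $A=I$, $B=J$ and $Z=KY$.
These operations generate $\SO(3)$.

Since $\mathbb H^*/\{\pm1\}\cong\mathbb R\times\SO(3)$, the Swann bundle is
\begin{equation*}
  \UN=\mathbb R\times\SN.
\end{equation*}
Let $t$ be the coordinate on~$\mathbb R$ and put $X=\partial/\partial t$.
Let $I,J,K$ act tautologically on the common kernel $\Hor\cong\pi^*TN$ of
$dt,\eta_I,\eta_J,\eta_K$. Extend them to the vertical space by $IX=X_I$,
etc., and the quaternion relations. Then $Idt=\eta_I$, etc.

\begin{theorem}
  \label{thm:UN}
  Let $N$ be a QKT manifold of instanton type, with $\sigma$ non-degenerate
  of signature $(4p,4q)$. For every $\alpha\ne0$,
  \begin{equation*}
    g_\alpha=e^{(\alpha+1)t}
    \Bigl(dt^2+\eta_I^2+\eta_J^2+\eta_K^2-\frac2\alpha\,\sigma\Bigr)
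  \end{equation*}
  is an HKT metric on~$\UN$, and $X$ is a special homothety of type
  $(\alpha+1,1)$. The signature is $(4p+4,4q)$ if $\alpha<0$ and
  $(4q+4,4p)$ if $\alpha>0$.
\end{theorem}

\begin{proof}
  The $(1,0)$-forms on $\UN$ are spanned by $dt+i\eta_I$, $\zeta$ and
  the~$\theta^r$. By Proposition~\ref{prop:instanton},
  $\beta_I^{0,2}=\gamma^{0,2}=0$. Equations \eqref{eq:deta},
  \eqref{eq:dzeta} and~\eqref{eq:dtheta} then show that the derivatives of
  these forms have no $(0,2)$-part. So $I$ is integrable, and by cyclic
  symmetry so are $J$ and~$K$.

  Put $a=\alpha+1$ and choose $\mu(t)$ with $d\mu=e^{at}dt$. Then
  \begin{equation*}
    dId\mu=e^{at}(a\,dt\wedge\eta_I-\eta_J\wedge\eta_K-\beta_I).
  \end{equation*}
  As $J$ interchanges $dt\wedge\eta_I$ and $-\eta_J\wedge\eta_K$,
  equation~\eqref{eq:sigma} gives
  \begin{equation*}
    (1-J)dId\mu=e^{at}\bigl(\alpha(dt\wedge\eta_I+\eta_J\wedge\eta_K)
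    -2\sigma(I\cdot,\cdot)\bigr)=\alpha F_I,\etc
  \end{equation*}
  By Lemma~\ref{lem:potential}, $g_\alpha$ is HKT.

  The signature and the equation $L_Xg_\alpha=ag_\alpha$ are visible from
  the formula. The flow of~$X_I$ preserves $t$, $\eta_I$ and~$\sigma$ and
  rotates $\eta_J,\eta_K$, so $X_I$ is Killing. Lastly,
  $L_{X_I}A=\frac12[I,A]$ for $A=I,J,K$. On~$\Hor$ this is the definition
  of~$X_I$. On the vertical space it holds because \eqref{eq:deta} gives
  $[X_I,uX]=\frac12[I,u]X$ for every constant combination~$u$ of $1,I,J,K$.
  Thus $L_{IX}I=0$ and $L_{IX}J=K$, etc.
\end{proof}

It remains to see that the two constructions undo each other.

\begin{theorem}
  \label{thm:inverse}
  In the situation of Theorem~\ref{thm:quotient}, normalised so that $b=1$,
  the curvature metric of~$N$ is $\sigma=-\alpha g^N/(2x)$. Near~$S$, the
  structure $(M,g,I,J,K,X)$ is locally isomorphic to $\UN$ with the
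  metric~$xg_\alpha$.

  Conversely, for $\alpha\ne0,-1$ the quotient of $(\UN,g_\alpha)$ is~$N$,
  with its original bundle~$\G$ and connection on~$\G$, and with a constant
  multiple of~$\sigma$ as metric.
\end{theorem}

\begin{proof}
  The formula for~$\sigma$ follows from \eqref{eq:beta}
  and~\eqref{eq:sigma}. Extend $\Phi$ by sending the time-$t$ image of
  $s\in S$ under the flow of~$X$ to $(t,\Phi(s))$. Along~$S$, its
  differential matches the vectors $X,IX,JX,KX$ and the spaces~$\Hor$ on
  the two sides, and commutes with $I,J,K$. It is an isometry there: in
  both $g$ and $xg_\alpha$ these four vectors have squared length~$x$ and
  are orthogonal to each other and to~$\Hor$, while $-2x\sigma/\alpha=g^N$.
  On both sides the flow of~$X$ preserves $I,J,K$ and scales the metric
  by~$e^{at}$, so the same holds away from~$S$.

  On~$\UN$ we have $\rho=e^{at}$. For $a\ne0$ its level sets are copies
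  of~$\SN$ with the given horizontal distribution, and $\Phi$ is the
  identity. This gives the converse.
\end{proof}

\begin{remark}
  The changes of parameter in \cite[\S3]{PS} also follow
  from~\eqref{eq:dIX}, without completeness. Let $\alpha\ne0,-1$ and
  $\alpha'\ne0$. Where $\rho\ne0$, put $t=a^{-1}\log|\rho|$, so that
  $X^\flat=\rho\,dt$, and split $g=g_{\mathcal V}+g_\Hor$ along the
  quaternionic span of~$X$ and its complement. If
  $d\mu=e^{(\alpha'-\alpha)t}X^\flat$, then $(1-J)dId\mu$ is $\alpha'$
  times the K\"ahler form of
  \begin{equation*}
    g'=e^{(\alpha'-\alpha)t}
    \Bigl(g_{\mathcal V}+\frac\alpha{\alpha'}\,g_\Hor\Bigr).
  \end{equation*}
  So $g'$ is HKT, and $X$ is a special homothety of type $(\alpha'+1,1)$
  for it. If $g$ is definite and $\alpha\alpha'>0$, then $g'$ is definite.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AM} D.~V. Alekseevsky and S.~Marchiafava, \emph{Quaternionic
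  structures on a manifold and subordinated structures}, Ann. Mat. Pura
  Appl. (4) \textbf{171} (1996), 205--273.

\bibitem{AHS} M.~F. Atiyah, N.~J. Hitchin and I.~M. Singer,
  \emph{Self-duality in four-dimensional Riemannian geometry}, Proc. Roy.
  Soc. London Ser.~A \textbf{362} (1978), 425--461.

\bibitem{Bi} J.-M. Bismut, \emph{A local index theorem for non-K\"ahler
  manifolds}, Math. Ann. \textbf{284} (1989), 681--699.

\bibitem{CP} D.~M.~J. Calderbank and H.~Pedersen, \emph{Einstein--Weyl
  geometry}, Surveys in Differential Geometry VI: Essays on Einstein
  Manifolds, International Press, 1999, 387--423.

\bibitem{CH} V.~Cort\'es and K.~Hasegawa, \emph{The
  quaternionic/hypercomplex-correspondence}, arXiv:1904.06056.

\bibitem{Ga} P.~Gauduchon, \emph{Hermitian connections and Dirac
  operators}, Boll. Un. Mat. Ital.~B (7) \textbf{11} (1997), suppl.,
  257--288.

\bibitem{GP} G.~Grantcharov and Y.~S. Poon, \emph{Geometry of
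  hyper-K\"ahler connections with torsion}, Comm. Math. Phys. \textbf{213}
  (2000), 19--37.

\bibitem{HOP} P.~S. Howe, A.~Opfermann and G.~Papadopoulos, \emph{Twistor
  spaces for QKT manifolds}, Comm. Math. Phys. \textbf{197} (1998),
  713--727.

\bibitem{HP} P.~S. Howe and G.~Papadopoulos, \emph{Twistor spaces for
  hyper-K\"ahler manifolds with torsion}, Phys. Lett.~B \textbf{379}
  (1996), 80--86.

\bibitem{IM} S.~Ivanov and I.~Minchev, \emph{Quaternionic K\"ahler and
  hyperK\"ahler manifolds with torsion and twistor spaces},
  arXiv:math/0112157.

\bibitem{MS} J.~Michelson and A.~Strominger, \emph{The geometry of (super)
  conformal quantum mechanics}, Comm. Math. Phys. \textbf{213} (2000),
  1--17.

\bibitem{Ob} M.~Obata, \emph{Affine connections on manifolds with almost
  complex, quaternion or Hermitian structure}, Japan. J. Math. \textbf{26}
  (1956), 43--77.

\bibitem{PPS} H.~Pedersen, Y.~S. Poon and A.~F. Swann, \emph{Hypercomplex
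  structures associated to quaternionic manifolds}, Differential Geom.
  Appl. \textbf{9} (1998), 273--292.

\bibitem{PS0} Y.~S. Poon and A.~F. Swann, \emph{Potential functions of HKT
  spaces}, Classical Quantum Gravity \textbf{18} (2001), 4711--4714.

\bibitem{PS} Y.~S. Poon and A.~F. Swann, \emph{Superconformal symmetry and
  hyperK\"ahler manifolds with torsion}, arXiv:math/0111276.

\bibitem{Sa1} S.~M. Salamon, \emph{Quaternionic K\"ahler manifolds},
  Invent. Math. \textbf{67} (1982), 143--171.

\bibitem{Sa2} S.~M. Salamon, \emph{Differential geometry of quaternionic
  manifolds}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{19} (1986), 31--55.

\bibitem{So} A.~Soldatenkov, \emph{Holonomy of the Obata connection on
  $SU(3)$}, arXiv:1104.2085.

\bibitem{Sw} A.~F. Swann, \emph{HyperK\"ahler and quaternionic K\"ahler
  geometry}, Math. Ann. \textbf{289} (1991), 421--450.

\end{thebibliography}

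\end{document}
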